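# Optimal linear bounds for the pluricanonical stability of 3-folds of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective 3-fold of general type. For every $p\ge 2$ we determine the least constant $c_p$ such that $P_k(X)\ge p$ forces the $m$-canonical map to be birational for all $m>c_p(k+1)$. The values are $c_2=7/2$, $c_3=8/3$, $c_4=7/3$, and $c_p=2$ for $p\ge5$. For $p=3$ the resulting bound on $m$ is sharp for each of $k=1,2,3,4$.

## Introduction

Let $X$ be a smooth projective 3-fold of general type over $\mathbb C$. Write $P_k=h^0(X,kK_X)$, and let $\phi_m$ be the map defined by $|mK_X|$. This paper deals with the following

**Problem.** *Suppose $P_k\ge p$, where $p\ge2$. From which value of $m$ on is $\phi_m$ birational onto its image?*

For $p=2$, Kollár [14] showed that $\phi_{11k+5}$ is birational. M. Chen [6] proved birationality for all $m\ge13k+6$ when $p=2$, and for all $m\ge10k+8$ when $p=3$. He later reached $m\ge5k+6$ in [8]. J. A. Chen and M. Chen [3, §2] refined this according to the image of $\phi_k$, with bounds growing at least like $3k$. Sharp answers are known for $k=1$ [7], for $P_2\ge2$ ($m\ge11$, [4]) and for $P_3\ge2$ ($m\ge14$, [11]). We prove the following

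**Main Theorem.** *Let $X$ be a smooth projective 3-fold of general type and $k\ge 1$. Then $\phi_m$ is birational onto its image in each of the following cases:*

*(i) $P_k\ge2$ and $m>\frac72(k+1)$;*

*(ii) $P_k\ge3$ and $m>\frac83(k+1)$;*

*(iii) $P_k\ge4$ and $m>\frac73(k+1)$;*

*(iv) $P_k\ge5$ and $m>2(k+1)$.*

*None of the four constants can be lowered. The constant in (iv) remains optimal if $5$ is replaced by any larger number.*

In particular we obtain the following bounds, each of which is sharp.

| hypothesis | $P_2\ge3$ | $P_2\ge4$ | $P_2\ge5$ | $P_3\ge3$ | $P_4\ge3$ | $P_4\ge5$ |
|---|---|---|---|---|---|---|
| $\phi_m$ birational for $m\ge$ | 9 | 8 | 7 | 11 | 14 | 11 |

The main content lies in (ii)–(iv), where the slope is less than 3. The constants are optimal, but the bounds need not be sharp for each individual $k$. For instance, (i) is weaker than [11] when $k=3$.

As in [6], we restrict to a moving surface $S$ by a vanishing theorem. The restriction inequality of [4] bounds $K_X|_S$ from below in terms of the minimal model of $S$. We combine it with an inequality in the opposite direction, which forces that minimal model to have large $K^2$ when $S$ moves in a net. Bounds of this kind are used in [1, §15.1] to estimate volumes. The main difficulty is that two points identified by $\phi_m$ need not lie on a general $S$. In (iii) and (iv) we overcome it by studying the lines that join their images under $\phi_k$. In (ii) we use non-vanishing results from the recent preprints [20] and [21].

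**Definition.** We choose the smooth model $X$ so that there is a birational morphism $\pi:X\to X_0$ onto a minimal model. Put $H=\pi^*K_{X_0}$ and write $K_X=H+E_\pi$ with $E_\pi\ge0$. We blow up further without comment, so that the moving parts in use are free and the fixed divisors in use have simple normal crossings.

A surface $S$ has *cost* $a\in\mathbb Q_{>0}$ if it is an irreducible general member of a free linear system and $aH\sim_{\mathbb Q}S+E$, with $E\ge0$ independent of $S$. We then put $L=H|_S$ and $K_0=\sigma^*K_{S_0}$, where $\sigma:S\to S_0$ is the map onto the minimal model.

A *test curve* is an irreducible curve through a very general point of $X$. It has geometric genus at least 2 and positive $H$-degree, and it lies in none of the fixed divisors in use.

If $\phi_m$ is not birational, there is an irreducible variety $Z\subset X\times X$, dominating both factors, whose general point is a pair of distinct points not separated by $|mK_X|$. We fix such a $Z$. A *bad pair* is a very general $(x,y)\in Z$. Both $x$ and $y$ are then very general in $X$.

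## 1. Preparation

**Vanishing Theorem** (Kawamata–Viehweg, Nadel; see [16, Ch. 9]). *Let $W$ be smooth and projective, $D$ a divisor and $\Delta\ge0$ a $\mathbb Q$-divisor, with $D-\Delta$ nef and big. Then $H^i(W,\mathcal O(K_W+D)\otimes\mathcal J(\Delta))=0$ for $i>0$. In particular $H^i(W,K_W+\lceil A\rceil)=0$ for $i>0$ if $A$ is a nef and big $\mathbb Q$-divisor whose fractional part has simple normal crossings.*

On a surface the condition on the fractional part is unnecessary, as observed by Sakai (see [18, Proposition 1.2.1]).

The first lemma is a form of the Reider-type theorems of Langer [15] and Maşek [18]. We need it at two prescribed points, so we give a proof, in the style of Enokizono [9].

**Lemma 1.1.** *Let $N$ be a nef $\mathbb Q$-divisor on a smooth projective surface $S$, and let $x\ne y$ be points outside the support of its fractional part. Let $u,w>0$ satisfy $u-u^2/w>2$. Assume that*

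- *$N^2\ge w$;*
- *$N\cdot\Gamma\ge u/2$ for every irreducible curve $\Gamma$ through $x$ or $y$;*
- *$N\cdot\Gamma\ge u$ for every irreducible curve $\Gamma$ through both.*

*Then $|K_S+\lceil N\rceil|$ separates $x$ and $y$.*

*Proof.* The numerical condition gives $w>8$. Let $\mu:S'\to S$ blow up $x$ and $y$, with exceptional curves $E_1,E_2$. Put $D=\mu^*N-2E_1-2E_2$. Then $D^2>0$ and $D$ is big. Let $P$ be the positive part of its Zariski decomposition.

Suppose the points are not separated. Then $H^1(K_{S'}+\lceil D\rceil)\ne0$, whereas $H^1(K_{S'}+\lceil P\rceil)=0$. Choose a maximal integral divisor $G$ with $\lceil P\rceil\le G\le\lceil D\rceil$ and $H^1(K_{S'}+G)=0$. Every component $\Theta$ of $\lceil D\rceil-G\neq0$ has $G\cdot\Theta\le0$, since otherwise $H^1(K_{S'}+G+\Theta)=0$.

Let $B'$ be the coefficientwise maximum of $D-G$ and $0$. It has the same support as $\lceil D\rceil-G$, so
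$$(D-B')\cdot B'\le G\cdot B'\le0 .$$
Also $B'\le D-P$, so $P\cdot B'=0$. Hence $(D-2B')^2\ge D^2>0$ and $P\cdot(D-2B')>0$. By the Hodge index theorem, $\mu^*N\cdot(D-2B')>0$.

Write $B'=\mu^*B-b_1E_1-b_2E_2$ and $v=N\cdot B$. We have shown that $v<N^2/2$. Let $\nu$ be the number of the points $x,y$ that lie on $B$. At a point not on $B$ we have $b_i\le0$. Using the Hodge index theorem again,
$$v-\frac{v^2}{N^2}\le(N-B)\cdot B\le\sum b_i(2-b_i)\le\nu .$$
If $\nu=0$, this forces $v=B^2=b_1=b_2=0$, so $B'=0$, which is false. Thus $\nu\in\{1,2\}$.

Components of $B$ through $x$ or $y$ have integral coefficients, so $v\ge\nu u/2$. The function $t-t^2/N^2$ increases on $[0,N^2/2]$. Therefore $v-v^2/N^2\ge\frac\nu2(u-u^2/w)>\nu$, a contradiction. $\square$

The first assertion of the next lemma is the restriction inequality of [4, Lemma 2.1], with control of the support.

**Lemma 1.2.** *Let $S$ have cost $a$. Then $(a+1)L-K_0$ and $K_0-L-S|_S$ are $\mathbb Q$-linearly equivalent to effective $\mathbb Q$-divisors supported on $E\cap S$. In particular, $K_0-S|_S$ is big, $(a+1)^2L^2\ge K_0^2$, and every test curve $\Gamma\subset S$ satisfies*
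$$(a+1)L\cdot\Gamma\ge K_0\cdot\Gamma>S\cdot\Gamma .$$
*Moreover $K_0\cdot\Gamma\ge2$ unless $K_0^2=1$.*

*Proof.* Write $K_S=K_0+R$, with $R\ge0$ exceptional for $\sigma$. We also have $K_S=(L+S|_S)+E_\pi|_S$, where the first summand is nef. Since $R$ is the negative part of $K_S$, we get $G':=E_\pi|_S-R\ge0$, and $K_0\sim_{\mathbb Q}L+S|_S+G'$.

By Kawamata's extension theorem [13, Theorem A], the map $H^0(n(K_X+S))\to H^0(nK_S)$ is onto for $n\ge2$. Take $n$ large and divisible, and add $n(E+aE_\pi)$ to the members of $|n(K_X+S)|$. This gives members of $|n(a+1)K_X|$, all of which contain $n(a+1)E_\pi$. Since $|nK_0|$ is free, restriction to $S$ gives
$$R+(E+aE_\pi)|_S\ge(a+1)E_\pi|_S .$$
Thus $G:=E|_S-G'\ge0$, and $(a+1)L\sim_{\mathbb Q}K_0+G$.

Finally, if $K_0\cdot\Gamma=1$, adjunction gives $\sigma(\Gamma)^2\ge1$. Then $K_0^2=1$ by the Hodge index theorem. $\square$

We also use [4, Lemma 2.5]: unless $(K_0^2,p_g(S))=(1,2)$, every curve through a very general point of $S$ has $K_0$-degree at least 2.

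**Lemma 1.3.** *Let $S$ have cost $a$, let $j\ge1$ and let $m>ja+1$. There is a $\mathbb Q$-divisor $N\equiv(m-1-ja)L$ on $S$ such that every section of $K_S+\lceil N\rceil$, multiplied by a fixed factor, lifts to a section of $mK_X-(j-1)S$. Neither this factor nor the fractional part of $N$ meets a very general point of $X$.*

*Proof.* Fix $S'\sim S$ and put $A=(m-1)H-j(S'+E)$. Then $A\equiv(m-1-ja)H$ is nef and big, so $H^0(K_X+\lceil A\rceil+S)$ maps onto $H^0(K_S+\lceil A|_S\rceil)$. The divisor $K_X+\lceil A\rceil+jS$ is linearly equivalent to $K_X+\lceil(m-1)H-jE\rceil\le mK_X$. Take $N=A|_S$. $\square$

**Lemma 1.4.** *Let $S$ have cost $a$. Suppose $K_0^2\ge d>0$, and $(a+1)L\cdot\Gamma\ge e>0$ for all test curves $\Gamma\subset S$. If*
$$\lambda:=\frac{m-1-a}{a+1}>\frac2e+\frac ed,$$
*then $S$ contains no bad pair for $\phi_m$.*

*Proof.* Use Lemma 1.3 with $j=1$, and Lemma 1.1 with $u=\lambda e$ and $w=\lambda^2d$. $\square$

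**Lemma 1.5.** *Let $S$ be a surface of general type and $N\equiv\lambda K_0+G$ with $G\ge0$. For every integer $t$ with $0<t<\lambda$ we have*
$$h^0(K_S+\lceil N\rceil)\ge\tfrac12t(t+1)+t .$$

*Proof.* Put $D=\lceil N-G-tK_0\rceil$, so that $K_0\cdot D\ge1$. By vanishing and Riemann–Roch,
$$h^0(K_S+D+tK_0)-h^0(K_S+D)=\tfrac12t(t+1)K_0^2+tK_0\cdot D.\qquad\square$$

**Lemma 1.6.** *Let $S$ be a minimal surface of general type with $K_S^2=1$ and $p_g=0$. If $|M|$ has no fixed part and $h^0(M)\ge5$, then $K_S\cdot M\ge4$.*

*Proof.* Suppose $K_S\cdot M\le3$. Moving curves have canonical degree at least 2, so $M$ does not dominate a sum of two moving divisors. In particular a general $\Gamma\in|M|$ is integral.

By the Hodge index theorem and parity, either $M^2\le7$ or $M\equiv3K_S$. The latter gives $h^0(M)=4$. In the former case, Clifford's theorem and Riemann–Roch on $\Gamma$ give $h^0(M)\le M^2/2+2$. Hence $M^2=7$, $K_S\cdot M=3$, $h^0(M)=5$ and $p_a(\Gamma)=6$.

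Now $h^0(2M)\le5+9<15$, so the image surface $Y\subset\mathbb P^4$ lies on a quadric. A singular quadric would make $M$ dominate a sum of two moving divisors. So the quadric is smooth, and $Y$ is a complete intersection of degree 4 or 6. Since $M^2=7$, the map $S\dashrightarrow Y$ is birational. But such a $Y$ is not of general type. $\square$

**Lemma 1.7.** *Consider an irreducible family of lines in $\mathbb P^r$ of dimension at least 2. If the hyperplanes containing one of these lines are not dense among all hyperplanes, then the lines have a common point.*

*Proof.* The hyperplanes containing a line $\ell$ form a linear space $\ell^*$ of dimension $r-2$. The closure $\Sigma$ of the union of these spaces is an irreducible hypersurface. Infinitely many $\ell^*$ pass through a general point of $\Sigma$, and they all lie in the tangent hyperplane there. So $\Sigma$ equals that hyperplane. The point dual to it lies on every $\ell$. $\square$

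The last lemma is needed only for (ii). It relies on four quoted results.

- (a) If $P_j\ge2$, then $P_n>0$ for $n\ge2j$. Moreover, $P_n>0$ for every $n\ge24$ [21, Theorem 6.1 and its corollary].
- (b) If $\chi(\mathcal O_X)=1$, then $P_n>0$ for $n\ge7$ [3, Theorem 3.14].
- (c) If $X$ is fibred over a curve with general fibre $F$ and $q(F)=0$, then $h^2(\mathcal O_X)\le p_g(F)$ [21, Proposition 5.1].
- (d) If $P_j>0$, then $P_{2j+2}\ge h^2(\mathcal O_X)$ [20, Proposition 3.5].

**Lemma 1.8.** *If $q(X)=0$, $P_k\ge3$ and $n>(5k+8)/3$, then $P_n>0$.*

*Proof.* If $k\le11$ then $n\ge2k$, and if $k\ge13$ then $n\ge25$. By (a), only $(k,n)=(12,23)$ remains. So suppose $P_{12}\ge3$ and $P_{23}=0$.

*Step 1. Small plurigenera.* We have $p_g=P_{11}=0$, and $P_j\le1$ for $j\le11$ by (a). By (b), $\chi:=\chi(\mathcal O_X)=1+h^2(\mathcal O_X)\ge2$. We claim that
$$P_i\ge2\ \text{ and }\ P_j>0\quad\Longrightarrow\quad P_{i+j+1}>0.\tag{1}$$
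Let $F$ be a general fibre of the fibration induced by a pencil in $|iK_X|$. If $p_g(F)=0$, then $q(F)=0$, contradicting (c). So $K_F+\lceil jH\rceil|_F$ has a nonzero section. It lifts to $K_X+\lceil jH\rceil+F\le(i+j+1)K_X$, proving (1).

By (1), $P_{10}=0$, and so $P_2=P_5=0$. By (d), $P_4>0$ would give $P_{10}>0$. Similarly $P_3>0$ would give $P_8>0$ and hence $P_{11}>0$, while $P_7>0$ would give $P_{16}>0$ and hence $P_{23}>0$. Thus $P_3=P_4=P_7=0$.

*Step 2. Riemann–Roch.* We use the unpacking method of [2]. Eliminate $K_{X_0}^3$ from Reid's formula [19, Corollary 10.3] by means of $P_2=0$. For $n\ge2$ this gives
$$P_n=\tfrac12(2n-1)(n-2)(n+1)\chi-\sum_{(b,r)}w_n(b,r),$$
$$w_n(b,r)=\sum_{j=1}^{n-1}\Big(\tbinom j2b-\sum_{i\ge1}\max(jb-ir,0)\Big),$$
where $(b,r)$ runs over the basket of $X_0$.

Split each pair with $r\ge5$ into its two Farey parents $(b_1,r_1)+(b_2,r_2)$. Repeat until only $(0,1),(1,4),(1,3),(1,2)$ remain. Let $t_{b/r}$ count how often $(b,r)$ is split. A splitting lowers $\sum w_n$ by
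$$\ell_n(b/r)=\sum_{\alpha,\beta\ge1,\ \alpha r_1+\beta r_2<n}\min(\alpha,\beta).$$
Note that $\ell_n(b/r)=0$ for $n\le r$, and $\ell_{r+1}(b/r)=1$.

The equations $P_3=P_4=P_5=0$ show that we end with $5\chi$, $4\chi$ and $\chi$ copies of $(1,2)$, $(1,3)$ and $(1,4)$, respectively. Hence
$$P_n=u_n\chi-\sum t_{b/r}\,\ell_n(b/r),$$
with the following values of $u_n$ and $\ell_n$.

| $n$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 23 |
|---|---|---|---|---|---|---|---|---|---|
| $u_n$ | 2 | 2 | 5 | 7 | 10 | 14 | 20 | 24 | 154 |
| $1/5$ | 1 | 2 | 3 | 4 | 6 | 9 | 12 | 15 | 93 |
| $2/5$ | 1 | 1 | 2 | 3 | 4 | 6 | 8 | 10 | 62 |
| $3/7$ | 0 | 0 | 1 | 1 | 2 | 2 | 3 | 4 | 26 |
| $2/7$ | 0 | 0 | 1 | 1 | 1 | 2 | 3 | 3 | 22 |
| $3/8$ | 0 | 0 | 0 | 1 | 1 | 1 | 2 | 2 | 15 |
| $4/9$ | 0 | 0 | 0 | 0 | 1 | 1 | 2 | 2 | 14 |
| $2/9$ | 0 | 0 | 0 | 0 | 1 | 1 | 1 | 1 | 10 |

Put $e=P_6\le1$. The equations for $n=6,7$ give $t_{1/5}+t_{1/6}=e$. Since $t_{1/6}\le t_{1/5}$, we get $t_{1/6}=0$, so no fraction below $1/5$ occurs. Thus $t_{1/5}=e$ and $t_{2/5}=2\chi-2e$.

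The equations for $n=8,9,10,11$ give, in turn,
$$t_{3/7}+t_{2/7}=\chi+e-P_8,\qquad t_{3/8}=e+P_8-P_9,$$
$$t_{4/9}+t_{2/9}=P_8+P_9+t_{2/7}-e,\qquad t_{2/7}+t_{3/10}=e.$$
Since $t_{3/10}\le t_{2/7}$, we have $t_{3/10}=0$ and $t_{2/7}=e$. Let $T_r=\sum_bt_{b/r}$. The next two equations read
$$P_{12}=\chi-e-P_8+t_{2/9}-T_{11},\qquad P_{13}=t_{2/9}-T_{11}-T_{12}.$$

*Step 3. The contradiction.* As $t_{2/9}\le t_{1/5}=e$, we have $\chi\ge P_{12}\ge3$. If $e=1$, then $P_{14}\ge2$ by (d). Hence $P_9=0$, and $P_8=0$ by (1). So $t_{2/9}=0$ for either value of $e$. It follows that $T_{11}=T_{12}=0$ and $\chi=P_{12}+e+P_8$.

The only further fractions with $r\le22$ that can occur are $5/13$, $7/18$, $8/21$ and $7/16$. Their values of $\ell_{23}$ are $3,1,1,1$. We have
$$t_{5/13}+t_{8/21}\le t_{3/8},\qquad t_{7/18}\le t_{5/13},\qquad t_{7/16}\le t_{4/9},$$
so together they contribute at most $4t_{3/8}+t_{4/9}$. Therefore
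$$P_{23}\ge4\chi-10e-8P_8+4P_9=4P_{12}-6e-4P_8+4P_9>0,$$
a contradiction. $\square$

## 2. Proof of the main theorem

### 2.1. Reductions

If $q(X)>0$, then $\phi_m$ is birational for all $m\ge5$ [5, Theorem 1.3]. If $p_g\ge2$, $p_g\ge3$ or $p_g\ge4$, then $\phi_m$ is birational for $m\ge8$, $m\ge6$ or $m\ge5$, respectively [7]. Hence we assume from now on that
$$q(X)=0\quad\text{and}\quad k\ge2 .$$
Every fibration of $X$ over a curve then has base $\mathbb P^1$.

For a subspace $V\subset H^0(kK_X)$, let $M$ be its moving part and $\phi:X\to Y\subset\mathbb P^{\dim V-1}$ its morphism. Then $kH\sim_{\mathbb Q}M+E$ with $E\ge0$. Multiplying $V$ by a section of $(m-k)K_X$ shows that
$$P_{m-k}>0\quad\Longrightarrow\quad\phi(x)=\phi(y)\ \text{ for a bad pair }(x,y).\tag{2}$$

Suppose $\dim Y\ge2$, and let $S$ be a general member of the system defined by $V$. It has cost $k$. Since $K_0-M|_S$ is big, $K_0^2>K_0\cdot M|_S\ge1$. By Lemma 1.2, test curves on $S$ then have $K_0$-degree at least 2. Consequently
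$$K_0^2>K_0\cdot M|_S\ge2.\tag{3}$$
Moreover,
$$H\cdot\Gamma\ge\frac2{k+1}\quad\text{for every test curve }\Gamma .\tag{4}$$
Indeed, if $\phi$ contracts $\Gamma$, then $\Gamma$ lies on a general $S$ and Lemma 1.2 applies. Otherwise $kH\cdot\Gamma\ge M\cdot\Gamma\ge2$, because $\Gamma$ is not rational.

### 2.2. Pencils and surface images

**Proposition 2.2.1.** *Suppose a general fibre $F$ of a fibration $X\to\mathbb P^1$ has cost $a$. Then*

*(1) $P_n>0$ for $n>2a+2$;*

*(2) for $m>3a+2$, a bad pair for $\phi_m$ lies on a single fibre;*

*(3) $\phi_m$ is birational for $m>4(a+1)$.*

*Proof.* Combine Lemmas 1.2 and 1.3 with the case $t=1$ of Lemma 1.5. Taking $j=1$ gives the first assertion. Taking $j=2$ gives $h^0(mK_X-F)>0$ for $m>3a+2$, which implies the second. The third follows from the second and Lemma 1.4 with $d=e=1$. $\square$

**Proposition 2.2.2.** *Suppose $\dim V=p\ge4$ and $\dim Y=2$. Then $P_n>0$ for $n\ge k+3$. The map $\phi_m$ is birational for $m\ge2k+4$, and also for $m=2k+3$ if $p\ge5$.*

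*Proof.* By a classical result (see [10, §§2–3]), one of two cases occurs. Either a general tangent hyperplane section of $Y$ has an ordinary node at its point of tangency, or $Y$ is a cone or the tangent developable of a curve.

**Case 1.** *The nodal case.* Let $z\in Y$ be general and $C=\phi^{-1}(z)$, a smooth curve which may be disconnected. Let $D$ be the pull-back of a hyperplane section with a node at $z$. Let $D'$ be the pull-back of the sum of two general hyperplane sections through $z$. For $n\ge k+2$ and small rational $\varepsilon>0$, put
$$A=(n-1-k)H,\qquad\Delta=(1-\varepsilon)D+\varepsilon D'+\varepsilon E+(\lceil A\rceil-A).$$
Then $\lceil A\rceil+M-\Delta\equiv A-\varepsilon kH$ is nef and big.

Over a neighbourhood of $z$, the morphism $\phi$ is smooth, and $\varepsilon E+\lceil A\rceil-A$ has relative normal crossings with coefficients less than 1. The rest of $\Delta$ comes from four transversal branches at $z$, with coefficients less than 1 and total multiplicity 2. Hence $\mathcal J(\Delta)$ is the ideal of $C$ near $C$. By Nadel vanishing, the map
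$$H^0(K_X+\lceil A\rceil+M)\longrightarrow H^0(C,K_C+\lceil A\rceil|_C)$$
is onto. Also $K_X+\lceil A\rceil+M\le nK_X$.

The divisor $\lceil A\rceil$ has positive degree on each component of $C$, so $P_n>0$ for $n\ge k+2$. For $n=m\ge2k+3$, these degrees exceed 2 by (4), so $\phi_m$ separates the general points of $C$. By (2), a bad pair would lie on such a fibre $C$. Thus $\phi_m$ is birational.

**Case 2.** *$Y$ is a cone or a tangent developable.* An osculating hyperplane of the underlying curve cuts out a general ruling with multiplicity at least $p-2$. The rulings therefore induce a fibration of $X$ whose general fibre $F$ has cost $k/(p-2)$. By Proposition 2.2.1, $P_n>0$ for $n\ge k+3$. If $p\ge5$, the same proposition gives birationality for $m\ge2k+3$, since $2k+3>4(k/3+1)$.

Let $p=4$, $a=k/2$ and $m\ge2k+4$. A bad pair lies on one fibre $F$. By (4), Lemma 1.4 applies to $F$ with $d=1$ and $e=(k+2)/(k+1)$. Since $1<e<2$, we have $2/e+e<3\le\lambda$. So there is no bad pair. $\square$

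### 2.3. Proof of the birationality statements

**Theorem 2.3.1.** *If $P_k\ge2$ and $m>\frac72(k+1)$, then $\phi_m$ is birational.*

*Proof.* A pencil in $|kK_X|$ induces a fibration whose general fibre $F$ has cost $k$. By Proposition 2.2.1, a bad pair lies on one fibre. Put $n=m-1-k\ge(5k+6)/2$, and let $N\equiv nL$ be given by Lemma 1.3. If $K_0^2\ge2$, Lemma 1.4 applies with $d=e=2$. So assume $K_0^2=1$, which implies $p_g(F)\le2$.

**Case 1.** $p_g(F)=2$. Let $C$ be a general member of the moving part of $|K_F|$. It is shown in [4, §3.4] that $L\cdot C\ge\xi:=3/(2k+3)$. A test curve $\Gamma\subset F$ outside this pencil has $K_0\cdot\Gamma\ge C\cdot\Gamma\ge2$, so $L\cdot\Gamma\ge\xi$ as well. Also $L^2\ge\xi/(k+1)$. Lemma 1.1 applies with $u=n\xi$ and $w=n^2\xi/(k+1)$, because
$$u-\frac{u^2}w=(n-k-1)\xi\ge\frac{9k+12}{4k+6}>2 .$$

**Case 2.** $p_g(F)\le1$. We claim that $L\cdot K_0\ge4/(3k+4)$. For $p_g(F)=1$ this is proved in [4, §3.4]. Let $p_g(F)=0$. By Lemma 1.3 and Lemma 1.5 with $t=2$, the restriction of $H^0((3k+4)K_X)$ to $F$ has dimension at least 5. Its moving part is dominated by $(3k+4)L$, and has $K_0$-degree at least 4 by Lemma 1.6. This proves the claim.

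It follows that
$$N^2\ge\frac{n^2\,L\cdot K_0}{k+1}\ge\frac{(5k+6)^2}{(k+1)(3k+4)}>8 .$$
Curves through very general points of $F$ have $N$-degree at least $2n/(k+1)>4$. Lemma 1.1 applies with $u=4$. $\square$

In the next two proofs we first take $V=H^0(kK_X)$. If $P_k\ge p$ and $\dim Y=1$, the general fibre of the induced fibration has cost $k/(p-1)$. By Proposition 2.2.1, $\phi_m$ is then birational for $m>4+4k/(p-1)$. For $k\ge2$ and $p=3,4,5$, this covers the ranges in (ii), (iii) and (iv), respectively. So we may assume $\dim Y\ge2$.

**Theorem 2.3.2.** *If $P_k\ge3$ and $m>\frac83(k+1)$, then $\phi_m$ is birational.*

*Proof.* Lemma 1.8 gives $P_{m-k}>0$. By (2), a bad pair lies on a general $S\in|M|$. By (3), Lemma 1.4 applies with $d=3$ and $e=2$. Since $\lambda>5/3=2/e+e/d$, there is no bad pair. $\square$

**Theorem 2.3.3.** *The map $\phi_m$ is birational if $P_k\ge4$ and $m>\frac73(k+1)$, or if $P_k\ge5$ and $m>2(k+1)$.*

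*Proof.* Put $p=4$ in the first situation and $p=5$ in the second. In the first, $m\ge2k+4$. So Proposition 2.2.2 settles the case $\dim Y=2$.

Assume $\dim Y=3$, and replace $V$ by a general subspace of dimension $p$. Then $Y=\mathbb P^3$ if $p=4$, and $Y\subset\mathbb P^4$ is a hypersurface of degree at least 2 if $p=5$. Put $\delta=M^3=\deg\phi\cdot\deg Y$. Since $X$ is of general type, $\delta\ge2$. For the same reason, if $p=5$ then either $\delta\ge6$ or $\phi$ is a double cover of a quadric.

*Step 1. The quadric of rank 3.* Suppose $p=5$ and $Y$ is such a quadric. Its planes induce a fibration whose general fibre $F$ has cost $k/2$. By Proposition 2.2.1, a bad pair lies on one fibre.

The surface $F$ covers a plane with degree at least 2, so $K_0\cdot M|_F\ge2$ by the Hodge index theorem. Hence $L^2\ge2/\big(k(k/2+1)\big)$. The divisor $N$ of Lemma 1.3 is numerically $nL$ with $n\ge(3k+4)/2$. Thus
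$$N^2\ge\frac{(3k+4)^2}{k(k+2)}>9 .$$
Test curves on $F$ have $N$-degree at least $2n/k>3$. Lemma 1.1 applies with $u=3$. We exclude this quadric from now on.

*Step 2. Invariants of a general surface.* Let $S$ be the pull-back of a general hyperplane section of $Y$, and put $\kappa=K_0\cdot M|_S$. We claim that
$$\kappa\ge\delta+2,\qquad\text{and}\qquad\kappa\ge8\ \text{ if }p=5.\tag{5}$$
Denote images on $S_0$ by a bar. The divisor $K_{S_0}-\overline M$ is big by Lemma 1.2. So $K_{S_0}\cdot\overline M-\overline M^2$ is positive, and it is even by adjunction. Since $\overline M^2\ge\delta$, we get $\kappa\ge\delta+2$.

It remains to treat a double cover of a quadric of rank at least 4. In that case $M|_S\sim\Gamma_1+\Gamma_2$, where the $\Gamma_i$ are pulled back from the rulings of a smooth quadric surface and $\Gamma_1\cdot\Gamma_2=2$. We have
$$K_{S_0}\cdot\overline\Gamma_i>\overline M\cdot\overline\Gamma_i\ge\overline\Gamma_i^2+2 .$$
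By parity $K_{S_0}\cdot\overline\Gamma_i\ge4$. This proves (5).

By (3) and (5), $K_0^2\ge5$ if $p=4$, and $K_0^2\ge9$ if $p=5$. A test curve $\Gamma\subset S$ has $K_0\cdot\Gamma>M\cdot\Gamma\ge2$. So Lemma 1.4 applies with $e=3$. It requires $\lambda>19/15$ when $p=4$, and $\lambda>1$ when $p=5$. Both conditions hold, since $\lambda>4/3$ when $p=4$. Hence a general $S$ contains no bad pair.

*Step 3. Projection from a point.* Suppose $\phi_m$ is not birational. By Step 2, a bad pair has $\phi(x)\ne\phi(y)$. In particular $P_{m-k}=0$ by (2).

The lines joining $\phi(x)$ and $\phi(y)$ sweep out at least $Y$, so they form a family of dimension at least 2. A general hyperplane contains none of them, again by Step 2. By Lemma 1.7 they pass through a common point $v$.

Let $V'\subset V$ be the subspace of hyperplanes through $v$, with moving part $M'$ and morphism $\phi'$. Then $\phi'(x)=\phi'(y)$. So the bad pair lies on a general member $S'$ of this system, and $S'$ has cost $k$. Put $n=m-1-k$, and let $N\equiv nH|_{S'}$ be given by Lemma 1.3.

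The divisor $M-M'$ is effective and $\phi$ maps it to $v$. Hence $H\cdot M\cdot M'=H\cdot M^2$, which is at least $\kappa/(k+1)$ by Lemma 1.2 applied to the surface $S$ of Step 2. Therefore, for every test curve $\Gamma\subset S'$,
$$N^2\ge\frac{n^2\kappa}{k(k+1)},\qquad N\cdot\Gamma\ge\frac nk\,M\cdot\Gamma\ge\frac{2n}k .\tag{6}$$

Let $\Gamma$ pass through both $x$ and $y$, and suppose $\phi'$ does not contract it. Then $V'|_\Gamma$ has dimension at least 2. The space $V|_\Gamma$ is strictly larger, because it separates $x$ and $y$. Since $\Gamma$ has geometric genus at least 2, it follows that
$$M\cdot\Gamma\ge4.\tag{7}$$

*Step 4. The case $p=5$.* If the image of $\phi'$ were a surface, Proposition 2.2.2 applied to $V'$ would give $P_{m-k}>0$. So $\phi'$ is generically finite, and it contracts no test curve. Since $n\ge k+2$, (5) and (6) give $N^2>8$. By (6) and (7), Lemma 1.1 applies with $u=4$. This is a contradiction.

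*Step 5. The case $p=4$.* Now $n>\frac43(k+1)$. By (5) and (6), $N^2>\frac{16}9(\delta+2)$, and test curves on $S'$ have $N$-degree greater than $8/3$. If $\delta\ge4$, Lemma 1.1 applies with $u=8/3$.

Let $\delta\le3$, and let $C$ be the fibre of $\phi':X\to\mathbb P^2$ through $x$ and $y$. It has $M\cdot C=\delta$. Each component has $M$-degree at least 2, so $C$ is irreducible.

If $\delta=3$, then $N^2>8$. Every irreducible curve through both points either equals $C$ or satisfies (7), so it has $N$-degree greater than 4. Lemma 1.1 applies with $u=4$.

Finally let $\delta=2$. Then $\phi|_C$ is the hyperelliptic map of $C$. On $S'$ we have $C^2=0$, and $N-\frac43C$ is pseudo-effective. Let $\tau\ge4/3$ be the largest $s$ for which $N-sC$ is pseudo-effective. For $0\le s\le\tau$, let $h(s)$ be the degree on $C$ of the positive part of $N-sC$. By [17, Theorem 6.4], $h$ is concave and $N^2=2\int_0^\tau h$.

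Suppose $h(1)\le1$. Since $h(4/3)\ge0$, concavity gives $h(s)\le4-3s$ on $[0,1]$. Since $h(0)>8/3$, it gives $h(s)\le1-\frac53(s-1)$ on $[1,\tau]$. Then
$$N^2\le2\Big(\frac52+\frac3{10}\Big)<\frac{64}9,$$
which is false. So $h(1)>1$.

Let $P$ be the positive part of $N-C$. It is nef and big, and $\lceil P\rceil+C\le\lceil N\rceil$. By vanishing, $|K_{S'}+\lceil P\rceil+C|$ cuts out on $C$ the complete system $|K_C+D|$, where $D=\lceil P\rceil|_C$ has degree at least 2. This system fails to separate $x$ and $y$, so $D\sim x+y$.

The bad pairs on $C$ move in a family, since $Z$ dominates $X$. Thus $|D|$ is the hyperelliptic pencil, and $\phi(x)=\phi(y)$. This contradicts Step 3. $\square$

### 2.4. Optimality

The general hypersurfaces below have canonical singularities and $K=\mathcal O(1)$ [12]. Each is a double cover of the weighted projective space on its first four variables. So $\phi_m$ is not birational when $m$ is less than the last weight.

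| 3-fold | plurigenera | not birational |
|---|---|---|
| $X_{12}\subset\mathbb P(1,1,1,2,6)$ | $P_1=3$ | $\phi_5$ |
| $X_{14}\subset\mathbb P(1,1,2,2,7)$ | $P_2=5$ | $\phi_6$ |
| $X_{16}\subset\mathbb P(1,1,2,3,8)$ | $P_1=2,\ P_2=4$ | $\phi_7$ |
| $X_{18}\subset\mathbb P(1,2,2,3,9)$ | $P_2=3$ | $\phi_8$ |
| $X_{22}\subset\mathbb P(1,2,3,4,11)$ | $P_3=3,\ P_4=5$ | $\phi_{10}$ |
| $X_{28}\subset\mathbb P(1,3,4,5,14)$ | $P_4=3$ | $\phi_{13}$ |

The constants $7/2$ and $7/3$ are attained by $X_{16}$, with $k=1$ and $k=2$. The constant $8/3$ is attained by $X_{18}$, with $k=2$.

Now take the product of a surface with $(K^2,p_g)=(1,2)$ and a curve of genus $g\ge2$. It has $P_1=2g$, and its 4-canonical map is not birational. So the constant 2 is attained for arbitrarily large $p$.

The table also shows that (ii) is sharp for $k\le4$, and that the six bounds listed in the Introduction are sharp. Together with Theorems 2.3.1, 2.3.2 and 2.3.3, this completes the proof of the Main Theorem.

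## 3. Open problems

**3.1.** Let $b_p(k)$ be the least integer such that $P_k\ge p$ implies the birationality of $\phi_m$ for all $m\ge b_p(k)$. We have determined $\sup_k\,(b_p(k)-1)/(k+1)$ for every $p\ge2$, and shown that
$$b_3(1),\ b_3(2),\ b_3(3),\ b_3(4)=6,\ 9,\ 11,\ 14 .$$
We have not determined $b_p(k)$ in general. The first undecided case with $p=3$ is $14\le b_3(5)\le17$, where the lower bound comes from $X_{28}$.

**3.2.** Lemmas 1.2 and 1.3 have analogues in every dimension, and the optimal constants here are all attained with $k\le2$.

**Question.** *What are the corresponding constants $c_p$ for 4-folds of general type? Are they also attained at small values of $k$?*
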